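# Good quotients of normal torus varieties: a classification, and a counterexample to the moment measure conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausen classified the open subsets with a complete geometric quotient of a normal affine variety with a torus action. We classify the open subsets with a complete good quotient, and more generally all maximal open subsets with a good quotient, of every normal variety with a torus action, in any characteristic. We show that the coherence condition in Hausen's theorem is redundant. We also disprove the moment measure conjecture of Białynicki-Birula and Sommese for normal projective varieties. It was proved for smooth varieties by Heinloth and Zhang, but it fails for locally factorial intersections of two quadrics with only ordinary double points.

## 1. Introduction

We work over an algebraically closed field $k$. Varieties are irreducible and separated, and points are closed. Let a torus $T$ act on a normal variety $X$.

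A *good set* is a nonempty invariant open subset $U\subseteq X$ with a good quotient, that is, an affine invariant morphism $q\colon U\to Q$ to a variety with $\mathcal O_Q=(q_*\mathcal O_U)^T$. The quotient is *geometric* if its fibres are orbits. An invariant open subset $U\subseteq U'$ is *saturated* in $U'$ if it contains the closure in $U'$ of each of its orbits. A good set is *$T$-maximal* if it is not saturated in a larger good set. The good sets are exactly the preimages of nonempty open subsets of the quotients of $T$-maximal sets.

### 1.1. Previous results

**Complete quotients.**

* Hausen [H] treats complete *geometric* quotients for *affine* $X$ in characteristic zero. They correspond to collections of vertices of a polyhedral divisor that are "admissible" and "coherent". Passing to affine cones, this also applies to projective $X$.
* For one-dimensional tori acting on complete varieties, see [BS1, Z1].
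* Białynicki-Birula and Sommese [BS2, Conjectures 1.3 and 1.4] conjectured that for normal projective $X$ all complete geometric or good quotients are defined by *moment measures*.
* Heinloth and Zhang [HZ] proved this for *smooth* complete $X$ carrying a line bundle that is ample on orbit closures. They state the expectation that in characteristic zero the normal case can be reduced to the smooth one.
* Zhang [Z2] proves finiteness of the open substacks with proper moduli space in great generality, and announces a description by choice functions on a stratification.

**$T$-maximal sets.** Over $\mathbb C$ they are finite in number [BB]. They have been described for linear actions on affine and projective spaces [BSw1, BSw2] and for subtorus actions on toric varieties [Sw]. For varieties with finitely generated Cox ring, [ArH] describes the sets that are maximal among those whose quotient embeds into a toric variety.

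I know of no earlier classification of either kind for all normal $X$.

### 1.2. The data

Let $M$ be the character lattice of $T$ and $N$ its dual. We may assume that every $u\in M$ is the weight of a nonzero rational function. Put $d=\dim T$ and $K=k(X)^T$. Choose nonzero rational functions $\chi^u$ of weight $u$ with $\chi^u\chi^{u'}=\chi^{u+u'}$. Then $k(X)$ is the fraction field of $K[M]=\bigoplus_u K\chi^u$.

Polyhedra are nonempty and lie in $N_{\mathbb Q}$. If $u\in M_{\mathbb Q}$ is bounded below on a polyhedron $\Delta$, then $\Delta^u$ denotes the face on which $u$ is minimal.

Let $Y$ be a normal projective variety with $k(Y)=K$, and let $D_1,\dots,D_r$ be distinct prime divisors on $Y$. Put $D_0=Y$. An *index set* is a subset of $\{0,\dots,r\}$ containing $0$. Write
$$D_J=\bigcap_{i\in J}D_i,\qquad I(y)=\{i: y\in D_i\},\qquad I(V)=\{i: D_i\cap V\ne\emptyset\}.$$

Let $V\subseteq Y$ be nonempty and open. Let $F=(F_i)$ be a family of polyhedra, all with tail cone $F_0$, whose index set contains $I(V)$. As in [AH], put
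$$\mathfrak D_F(u)=\sum_{0\neq i\in I(V)}\min\langle u,F_i\rangle\,D_i|_V,\qquad \mathcal A_F=\bigoplus_{u\in F_0^\vee\cap M}\mathcal O_V(\lfloor\mathfrak D_F(u)\rfloor)\chi^u,$$
and $W(V,F)=\operatorname{Spec}_V\mathcal A_F$.

**Definition.** A *presentation* of $X$ consists of $Y,D_1,\dots,D_r$, a finite cover of $X$ by invariant affine open sets $X_a$, and for each $a$ a family $\Delta_a=(\Delta_{a,i})_{i\in I_a}$ of polyhedra with tail cone $\Delta_{a,0}$. With $Y_a=Y\setminus\bigcup_{i\notin I_a}D_i$, we require:

* **(P1)** Every $\mathfrak D_{\Delta_a}(u)$ is $\mathbb Q$-Cartier on $Y_a$.
* **(P2)** $\mathcal O(X_a)\subseteq\mathcal A_{\Delta_a}(Y_a)$, and the induced morphism $W(Y_a,\Delta_a)\to X_a$ is proper.

Every normal $T$-variety has a presentation, and §2 constructs one from generators of the rings $\mathcal O(X_a)$. In *Hausen's setting*, $X$ is defined by a proper polyhedral divisor $\sum\Delta_i\otimes D_i$ with tail cone $\sigma$ on a projective $Y$. By [AH, Theorem 3.1] this is a presentation with one chart, with $Y_a=Y$ and $\Delta_0=\sigma$.

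Fix a presentation. The *slice* $S_i$ is the finite set of all faces of the polyhedra $\Delta_{a,i}$, where $a$ runs over the charts with $i\in I_a$. The *nerve* $\mathcal N$ is the set of index sets $J$ with $D_J\neq\emptyset$.

A *collection* is a family $F=(F_i)_{i\in I}$, where $I$ is an index set and $F_i\in S_i$. It is *compatible on* an index set $J$ if $J\subseteq I$ and there are $a$ and $u\in\Delta_{a,0}^\vee$ with
$$J\subseteq I_a\quad\text{and}\quad F_i=\Delta_{a,i}^u\ \text{ for all } i\in J.$$
This property passes to smaller index sets. We call $F$ *admissible* if it is compatible on every $J\in\mathcal N$. This forces $I=\{0,\dots,r\}$.

### 1.3. New results

**Theorem A.** *Let $X$ be a normal $T$-variety with any presentation. For an admissible collection $F$, the birational map $W(Y,F)\dashrightarrow X$ is a morphism. Let $U(F)$ be its image. Then $F\mapsto U(F)$ is a bijection from the admissible collections onto the good sets with complete quotient. The quotient is geometric if and only if every $F_i$ is a point.*

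**Corollary.** *In Hausen's setting, the good sets with complete quotient correspond bijectively to the tuples of faces $F_i\preceq\Delta_i$, $0\le i\le r$, with common tail cone $F_0$, such that $\sum_{i\in I(y)}F_i$ is a face of $\sum_{i\in I(y)}\Delta_i$ for every $y\in Y$. Moreover, every $\mathfrak D$-admissible collection of vertices in the sense of [H] is $\mathfrak D$-coherent.*

Hausen's coherence condition involves the contractions
$$\vartheta_{a,u}\colon Y_a\longrightarrow\operatorname{Proj}\bigoplus_{n\ge0}\mathcal O(X_a)_{nu},\qquad u\in \Delta_{a,0}^\vee\cap M.$$
These are proper morphisms for every presentation (§4). They play no role for complete quotients, but they govern the non-complete ones.

For $G\in S_i$, choose $a$ and an integral $u$ with $G=\Delta_{a,i}^u$, and put
$$\mathcal N(i,G)=\{J\in\mathcal N:\ \vartheta_{a,u}(D_i\cap Y_a)\subseteq\vartheta_{a,u}(D_J\cap Y_a)\}.$$
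This set is independent of the choice (§6). Call a collection $(F_i)_{i\in I}$ *closed* if, for each $i\in I$, it is compatible on every $J\in\mathcal N(i,F_i)$. Order collections by extension.

**Theorem B.** *The map of Theorem A extends to a bijection from the maximal closed collections onto the $T$-maximal subsets of $X$. If $n_i(\tau)$ denotes the number of members of $S_i$ with tail cone $\tau$, then there are at most*
$$\sum_{\tau\in S_0}\ \prod_{i=1}^r\max\{1,n_i(\tau)\}$$
*$T$-maximal subsets. Equality holds if $Y$ is a curve.*

**Theorem C.** *Assume $\operatorname{char}k\neq2$. For each $n\ge1$ there is a normal complete intersection of two quadrics $X_n\subset\mathbb P^{2n+3}$, with an action of $\mathbb G_m^2$, containing a good set that has a complete geometric quotient and is not defined by any moment measure. The singularities of $X_n$ are $2n+2$ ordinary double points, and $X_n$ is locally factorial for $n\geq2$.*

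Thus both versions of the conjecture of [BS2] are false for normal projective varieties. For smooth varieties, [HZ] gives a description by coarser data than ours, which we do not reprove. Theorem C shows that those data do not suffice in the singular case.

The idea of pulling good sets back to a family over $Y$ is Hausen's. Lemmas 1 and 2 are versions of results in [AH, AHS]; see [MN] for this theory in positive characteristic. We prove them in the form needed here. The main new steps are Proposition 4 and Lemmas 5 and 6.

### 1.4. Standard facts

We use the following without further comment.

* A normal $T$-variety is covered by invariant affine open sets [Su].
* A proper birational morphism onto a normal variety has connected fibres.
* A good quotient, even with a possibly non-separated target, is surjective and categorical. It maps closed invariant sets to closed sets, and disjoint ones to disjoint ones. These statements persist after taking a product with any prevariety. Each fibre contains one closed orbit, which lies in the closure of every orbit of that fibre. The saturated open subsets are the preimages of open sets.
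* For a point $z$ of an affine $T$-scheme of finite type, the *orbit cone* $\omega(z)$ is generated by the weights of the homogeneous functions not vanishing at $z$. Its dimension is $\dim Tz$. The orbit cones of points of $\overline{Tz}\setminus Tz$ are proper faces of $\omega(z)$. Finite equivariant morphisms preserve orbit cones.

## 2. Existence of presentations

Write $\operatorname{ord}_i$ for the order along $D_i$, with $\operatorname{ord}_0=0$ on $K^*$.

The rings of sections of $\mathcal A_F$ are integrally closed. Indeed, they are cut out of the normal ring $K[M]$ by the valuations
$$\sum f_u\chi^u\longmapsto\min_{f_u\neq0}\big(\operatorname{ord}_Df_u+\langle u,v\rangle\big).$$
Here either $D=D_i$ and $v\in F_i$, or $D$ is another prime divisor and $v=0$.

The sheaf $\mathcal A_F$ on $V$ determines $F_i$ for all $i\in I(V)$. Its degrees determine $F_0^\vee$, and its stalk at the generic point of $D_i$ determines the function $\min\langle\cdot,F_i\rangle$.

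**Lemma 1.** *Every normal $T$-variety has a presentation.*

*Proof.* Choose a finite invariant affine cover $(X_a)$. For each $a$, choose nonzero homogeneous generators $g_j=f_j\chi^{u_j}$, $1\le j\le n$, of $\mathcal O(X_a)$, with $f_j\in K$.

A *relation* is a vector $c\in\mathbb Q^n$ with $\sum c_ju_j=0$. A *circuit* is a nonzero primitive integral relation of minimal support. There are finitely many circuits. Every relation is a positive rational combination of circuits whose nonzero entries have the same signs as the corresponding entries of the relation [R]. We call this a conformal decomposition.

Choose a normal projective model $Y$ of $K$ on which $f^c=\prod f_j^{c_j}$ is a morphism to $\mathbb P^1$, for every circuit $c$ of every chart. The normalized closure of a graph provides one. Let $D_1,\dots,D_r$ be the components of all the divisors $\operatorname{div}f_j$. Put
$$\Delta_{a,i}=\{v\in N_{\mathbb Q}:\operatorname{ord}_if_j+\langle u_j,v\rangle\ge0\text{ for all }j\},$$
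and let $I_a$ consist of the $i$ for which this set is nonempty. These polyhedra have tail cone $\Delta_{a,0}$, whose dual is generated by the $u_j$.

Fix $a$, and let $\Gamma\subseteq X_a\times Y$ be the closure of the graph of $X_a\dashrightarrow Y$. We prove (P1) and show that $W(Y_a,\Delta_a)$ is the normalization of $\Gamma$, which gives (P2). Fix $y\in Y$ and put $\mathcal O=\mathcal O_{Y,y}$. Over $\operatorname{Spec}\mathcal O$, the coordinate ring of $\Gamma$ is $R=\mathcal O[g_1,\dots,g_n]$. Write $\ell_i(m)=\sum_jm_j\operatorname{ord}_if_j$.

Suppose $y\notin Y_a$, say $y\in D_i$ with $i\notin I_a$. Farkas' lemma and conformal decomposition give a circuit $c\ge0$ with $\ell_i(c)<0$. Then $f^{-c}$ lies in the maximal ideal of $\mathcal O$, while $f^c=g^c\in R$. So $\Gamma$ has no point over $y$.

Suppose $y\in Y_a$, and let $u\in\Delta_{a,0}^\vee$. Put $P=\{m\in\mathbb Q_{\geq 0}^n:\sum m_ju_j=u\}$. By linear programming duality,
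$$\min_P\ell_i=-\min\langle u,\Delta_{a,i}\rangle\qquad(i\in I(y)).$$
Let $m\in P$ minimize $w=\sum_{i\in I(y)}\ell_i$. We claim that $m$ minimizes each of these $\ell_i$.

For $m'\in P$, take a conformal decomposition $m'-m=\sum\varepsilon_cc$. Each $m+\varepsilon_cc$ lies in $P$, so $w(c)\ge0$. One of $f^{\pm c}$ lies in $\mathcal O$, so the numbers $\ell_i(c)$, $i\in I(y)$, are all $\ge0$ or all $\le0$. Hence they are all $\ge0$, and $\ell_i(m')\geq\ell_i(m)$. This proves the claim.

Choose an integer $l>0$ with $lm$ integral. Near $y$ we get $l\mathfrak D_{\Delta_a}(u)=-\operatorname{div}f^{lm}$, which proves (P1). It follows that the degree $lu$ part of the stalk $(\mathcal A_{\Delta_a})_y$ is $\mathcal Og^{lm}\subseteq R$. So every homogeneous element of the stalk has a power in $R$. The stalk contains $R$ and is integrally closed, so it is the normalization of $R$. ∎

## 3. The family over $Y$

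Fix any presentation. Let $\widetilde X$ be the normalization of the closure of the graph of $X\dashrightarrow Y$, with projections
$$X\xleftarrow{\ \rho\ }\widetilde X\xrightarrow{\ \pi\ }Y.$$
The morphism $\rho$ is equivariant, proper and birational, $\pi$ is invariant, and $(\rho,\pi)$ is finite. In particular, $\rho$ preserves dimensions of orbits and maps orbit closures onto orbit closures.

By (P2), the morphism $W(Y_a,\Delta_a)\to X_a\times Y$ is proper. Its fibres are affine, so it is finite. Its source is normal and is birational to the graph. Hence
$$W(Y_a,\Delta_a)=\rho^{-1}(X_a)=:\widetilde X_a.$$
For $z\in\widetilde X_a$, let $\omega_a(z)$ be its orbit cone in the affine fibre of $\widetilde X_a\to Y_a$. That fibre is finite over $X_a$, so $\omega_a(z)$ is also the orbit cone of $\rho(z)\in X_a$. We write $\Delta_a^u=(\Delta_{a,i}^u)_{i\in I_a}$.

**Lemma 2.** *Let $y\in Y$, and let $F$ be a collection indexed by $I(y)$ and compatible on $I(y)$, say $F=\Delta_a^u|_{I(y)}$.*

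1. *For all small open neighbourhoods $V$ of $y$,*
$$W(V,F)=\{z\in\widetilde X_a\cap\pi^{-1}(V):u\in\omega_a(z)\}.$$
*This is an open subset of $\widetilde X$ with good quotient $V$. Let $o(y,F)$ be its closed orbit over $y$.*
2. *Every invariant open neighbourhood of $o(y,F)$ contains $W(V,F)$ for small $V$.*
3. *The map $F\mapsto o(y,F)$ is a bijection from the set of such collections onto the set of orbits in $\pi^{-1}(y)$.*
4. *The orbit $o(y,F)$ has dimension $d$ if and only if every $F_i$ is a point.*
5. *Distinct orbits in $\pi^{-1}(y)$ have distinct images under $\rho$.*

*Proof.* (1) Scale $u$ and choose an affine $V\subseteq Y_a$ so that $u\in M$, $I(V)=I(y)$, and $\mathfrak D_{\Delta_a}(u)=-\operatorname{div}f$ on $V$. Put $e=f\chi^u$ and $R=\mathcal A_{\Delta_a}(V)$. Then $R_{nu}=\mathcal O(V)e^n$ for $n\geq0$. So $e(z)\ne0$ if and only if $u\in\omega_a(z)$.

Let $u'\in M$. We have $u'+nu\in\Delta_{a,0}^\vee$ for $n\gg0$ if and only if $u'\in F_0^\vee$. In that case, for $n\gg0$,
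$$\min\langle u'+nu,\Delta_{a,i}\rangle=\min\langle u',F_i\rangle+n\min\langle u,\Delta_{a,i}\rangle.$$
Both statements follow by writing each polyhedron as a polytope plus a finitely generated cone. Thus $f'\chi^{u'}e^n\in R$ for $n\gg0$ if and only if $f'\chi^{u'}\in\mathcal A_F(V)$. This says $R[1/e]=\mathcal A_F(V)$. The degree zero part of this ring is $\mathcal O(V)$.

(2) The complement of the neighbourhood in $W(V,F)$ is closed, invariant and disjoint from $o(y,F)$. Its image in $V$ is therefore closed and misses $y$.

(3) Let $z\in\widetilde X_a$ lie over $y$, and let $u$ be in the relative interior of $\omega_a(z)$. The open set in (1) contains $Tz$ and no other orbit of its closure. Therefore
$$Tz=o\big(y,\Delta_a^u|_{I(y)}\big)\qquad\text{for all }u\in\operatorname{relint}\omega_a(z).\tag{3.1}$$
This proves surjectivity. If $o(y,F)=o(y,F')$, then (2) gives $W(V,F)=W(V,F')$ for small $V$. So $\mathcal A_F=\mathcal A_{F'}$, and $F=F'$.

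(4) Let $z\in o(y,F)$. If $\omega_a(z)$ has dimension $d$, then (3) and (3.1) show that $F_i=\Delta_{a,i}^{u'}$ for all $u'$ in an open set. So $F_i$ is a point. Conversely, if all $F_i$ are points, then $F=\Delta_a^{u'}|_{I(y)}$ for all $u'$ near $u$. By (1), these $u'$ lie in $\omega_a(z)$.

(5) If $z,z'\in\pi^{-1}(y)$ and $\rho(z)=\rho(z')\in X_a$, then $\omega_a(z)=\omega_a(z')$. Now apply (3.1). ∎

An *admissible pair* $(V,F)$ consists of a nonempty open set $V\subseteq Y$ and a collection indexed by $I(V)$ that is compatible on $I(y)$ for every $y\in V$.

For such a pair, the open embeddings of Lemma 2(1) all induce the identity on $k(X)$. Since $W(V,F)$ and $\widetilde X$ are separated, they glue to an open embedding $W(V,F)\subseteq\widetilde X$. The map $\pi\colon W(V,F)\to V$ is a good quotient. We denote its closed orbit over $y$ by $s(y)$.

**Lemma 3.** *Let $W\subseteq\widetilde X$ be nonempty, open and invariant. Then $V=\pi(W)$ is open, and every invariant morphism from $W$ to a variety factors through $V$. If $\pi\colon W\to V$ is affine, then $W=W(V,F)$ for a unique admissible pair $(V,F)$.*

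*Proof.* By Lemma 2(2) and (3), $W$ is a union of sets $W(V',F')$. So $V$ is open. An invariant morphism factors through each $V'$. These factorizations agree generically, so they glue, because the target is separated. Applied to functions over open subsets of $V$, this gives $(\pi_*\mathcal O_W)^T=\mathcal O_V$.

If $\pi|_W$ is affine, it is therefore a good quotient. Let $o(y,F^y)$ be its closed orbit over $y$. For a small neighbourhood $V_y$ of $y$, we have $W(V_y,F^y)\subseteq W\cap\pi^{-1}(V_y)$. The complement has closed image in $V_y$, and this image misses $y$. After shrinking $V_y$, the inclusion is an equality.

If $y,y'\in D_i\cap V$, then $V_y\cap V_{y'}$ meets the irreducible set $D_i$. On $V_y\cap V_{y'}$ the sheaves $\mathcal A_{F^y}$ and $\mathcal A_{F^{y'}}$ agree, so $F_i^y=F_i^{y'}$. Thus the $F^y$ are restrictions of one collection $F$. It is unique because $\mathcal A_F=\pi_*\mathcal O_W$. ∎

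## 4. Descent of good quotients

**Proposition 4.** *A nonempty invariant open set $U\subseteq X$ is good if and only if $\rho^{-1}(U)=W(V,F)$ for an admissible pair $(V,F)$. In that case, let $q\colon U\to Q$ be the quotient.*

1. *There is a proper surjection $\psi\colon V\to Q$ with $q\rho=\psi\pi$. In particular, $Q$ is complete if and only if $V=Y$.*
2. *The quotient is geometric if and only if every $F_i$ is a point.*
3. *If $U'$ is a good set with pair $(V',F')$, then $U$ is a saturated subset of $U'$ if and only if $V\subseteq V'$ and $F'$ extends $F$.*

*Proof.* Put $W=\rho^{-1}(U)$. The map $W\to U$ is proper and preserves orbit dimensions. So an orbit is closed in $W$ if and only if its image is closed in $U$.

*Necessity.* Suppose that $U$ is good. By Lemma 3, $q\rho=\psi\pi$ for a morphism $\psi$ on $V=\pi(W)$. Take affine open sets $Q_1\subseteq Q$ and $V_1\subseteq\psi^{-1}(Q_1)$. Then $W\cap\pi^{-1}(V_1)$ is the preimage of the affine variety $q^{-1}(Q_1)\times V_1$ under the finite map $(\rho,\pi)$. So $W\to V$ is affine, and Lemma 3 applies.

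*Sufficiency.* Suppose that $W=W(V,F)$. Let $Tx$ be a closed orbit of $U$, and choose an invariant affine open set $U_1\subseteq U$ containing it. Put
$$C=W\setminus\rho^{-1}(U_1),\qquad C'=W\cap\pi^{-1}(\pi(C)).$$
Both sets are closed and invariant in $W$. Every orbit over $Tx$ is closed in $W$ and disjoint from $C$, hence disjoint from $C'$. So $Tx$ is disjoint from the closed invariant set $\rho(C')\subseteq U$. Choose $h\in\mathcal O(U_1)^T$ with $h(x)=1$ that vanishes on $\rho(C')\cap U_1$, and put $U_x=(U_1)_h$.

The affine set $U_x$ is saturated in $U$. Indeed, let $\rho(z)\in U_x$. Then $z\notin C'$, so the closure of $Tz$ in $W$ lies in $\rho^{-1}(U_1)$. The function $h\rho$ is a nonzero constant on this closure, which maps onto the closure of $T\rho(z)$ in $U$.

Finitely many of the $U_x$ cover $U$, and each intersection $U_x\cap U_{x'}$ is saturated in both sets. So their affine quotients glue to a good quotient $q\colon U\to Q$, with $Q$ possibly non-separated. Since $\pi|_W$ is categorical, $q\rho=\psi\pi$ for a surjective morphism $\psi\colon V\to Q$.

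For any prevariety $Z$ and any closed set $A\subseteq V\times Z$, the set
$$(\psi\times\mathrm{id})(A)=(q\times\mathrm{id})(\rho\times\mathrm{id})\big((\pi|_W\times\mathrm{id})^{-1}(A)\big)$$
is closed, because $\rho$ is proper and $q$ is a good quotient. Hence $\psi\times\psi$ is a closed map. It maps the diagonal of $V$ onto the diagonal of $Q$, so $Q$ is separated. Thus $U$ is good.

(1) The last displayed formula shows that $\psi$ is universally closed, hence proper. So $Q$ is complete if and only if $V$ is complete, that is, $V=Y$.

(2) All orbits of $U$ are closed if and only if all orbits of $W$ are closed. This means that each fibre of $W\to V$ equals $s(y)$. These fibres have dimension at least $\dim W-\dim V=d$, and a $d$-dimensional orbit lies in the closure of no other orbit. So the condition says that every $s(y)$ has dimension $d$. Now apply Lemma 2(4).

(3) Since $\rho$ maps orbit closures onto orbit closures, $U$ is saturated in $U'$ if and only if $W$ is saturated in $W(V',F')$. This means that $W$ is the preimage of an open subset of $V'$. Now use the uniqueness in Lemma 3. ∎

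For example, consider the semistable set $\{x\in X_a:u\in\omega(x)\}$, where $u\in\Delta_{a,0}^\vee\cap M$. Its good quotient is $\operatorname{Proj}\bigoplus_n\mathcal O(X_a)_{nu}$. By Lemma 2(1), its pair is $(Y_a,\Delta_a^u)$. The associated proper morphism $\psi$ is the contraction $\vartheta_{a,u}$.

## 5. Connectedness, and the proof of Theorem A

It remains to decide when $W(V,F)$ is a union of fibres of $\rho$. For $x\in X$ put
$$B_x=\pi(\rho^{-1}(x))\subseteq Y.$$
This set depends only on $Tx$. It is closed, and it is **connected** because $X$ is normal.

For $y\in B_x$, Lemma 2(5) shows that exactly one orbit $t_x(y)$ over $y$ maps onto $Tx$. Since $\rho$ maps orbit closures onto orbit closures,
$$x'\in\overline{Tx},\ y\in B_x\quad\Longrightarrow\quad y\in B_{x'}\ \text{ and }\ t_{x'}(y)\subseteq\overline{t_x(y)}.\tag{5.1}$$

Fix an admissible pair $(V,F)$ and put $W=W(V,F)$.

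**Lemma 5.** *For every $x\in X$, the set $E_x=\{y\in B_x\cap V:t_x(y)\subseteq W\}$ is open and closed in $B_x\cap V$.*

*Proof.* Its complement in $B_x\cap V$ is $V\cap\pi(\rho^{-1}(x)\setminus W)$. This is closed, because $\rho^{-1}(x)\setminus W$ is complete.

The set $Z=W\cap\rho^{-1}(\overline{Tx})$ is closed and invariant in $W$, so $\pi(Z)$ is closed in $V$. We claim that $E_x=B_x\cap\pi(Z)$. The inclusion $\subseteq$ is clear. If $y\in B_x\cap\pi(Z)$, then $W$ contains $t_{x'}(y)$ for some $x'\in\overline{Tx}$. By (5.1) and the openness of $W$, it contains $t_x(y)$. ∎

An open-and-closed argument of a similar kind, for flat families of orbit closures, appears in [Z2].

**Proof of Theorem A.** A collection $F$ is admissible exactly when $(Y,F)$ is an admissible pair. In that case put $W=W(Y,F)$, and let $x\in\rho(W)$. The set $E_x$ is nonempty, open and closed in the connected set $B_x$. So $E_x=B_x$, that is, $\rho^{-1}(x)\subseteq W$.

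It follows that $U(F)=\rho(W)=X\setminus\rho(\widetilde X\setminus W)$ is open and has preimage $W$. By Proposition 4, it is a good set with complete quotient, every such set arises in this way, and the criterion for a geometric quotient holds. Injectivity follows from the uniqueness in Lemma 3. ∎

We return to an arbitrary admissible pair. For $y\in V$, write $B(y)=B_x$, where $x\in\rho(s(y))$. Put
$$V^\circ=\{y\in V:B(y)\subseteq V\}.$$

**Lemma 6.**

1. *The set $V^\circ$ is open.*
2. *If $y\in V^\circ$ and $y'\in B(y)$, then $\rho(s(y'))=\rho(s(y))$.*
3. *The set $V^\circ$ is the largest open subset $V'\subseteq V$ for which $W\cap\pi^{-1}(V')$ is a union of fibres of $\rho$.*

*Proof.* Let $y\in V$ and $x\in\rho(s(y))$, so that $y\in E_x$.

(1) By Lemma 5 and connectedness, $B_x\subseteq V$ if and only if $\rho^{-1}(x)\subseteq W$. So $y\notin V^\circ$ if and only if $s(y)$ lies in the closed invariant subset
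$$C=W\cap\rho^{-1}\big(\rho(\widetilde X\setminus W)\big)$$
of $W$. Hence $V\setminus V^\circ=\pi(C)$, which is closed in $V$.

(2) We have $t_x(y')\subseteq W$. So $s(y')=t_{x'}(y')$ for some $x'\in\overline{Tx}$. By (5.1), the connected set $B_x$ lies in $B_{x'}\cap V$. It meets $E_{x'}$ at $y'$, so Lemma 5 gives $y\in E_{x'}$. Then
$$t_{x'}(y)\subseteq W\cap\overline{s(y)}=s(y),$$
and therefore $Tx'=Tx$.

(3) Let $y\in V^\circ$. By (2), $B(y)\subseteq V^\circ$. Let $z\in W$ lie over $y$, and put $x''=\rho(z)$. Then $x\in\overline{Tx''}$, so $B_{x''}\subseteq B(y)\subseteq V^\circ$. Since $y\in E_{x''}$, Lemma 5 gives $E_{x''}=B_{x''}$. Thus $\rho^{-1}(x'')\subseteq W\cap\pi^{-1}(V^\circ)$.

Conversely, if $V'$ has the stated property and $y\in V'$, then $B(y)\subseteq V'$. So $y\in V^\circ$. ∎

If $(V,F)$ is the pair of a good set, then
$$B(y)=\psi^{-1}(\psi(y))\qquad(y\in V).\tag{5.2}$$
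The inclusion $\subseteq$ follows from $q\rho=\psi\pi$. Conversely, if $\psi(y')=\psi(y)$, then $\rho(s(y'))$ and $\rho(s(y))$ are closed orbits in one fibre of $q$, so they coincide.

**Proof of the Corollary.** All sums run over $I(y)$. We have $(\sum\Delta_i)^u=\sum\Delta_i^u$, so compatibility implies the stated condition.

Conversely, suppose that $\sum F_i=(\sum\Delta_i)^u$ and that all $F_i$ have tail cone $F_0$. Then $F_i\subseteq\Delta_i^u$ and $F_0=\sigma^u$. On $F_0^\vee$, the inequalities $\min\langle\cdot,F_i\rangle\ge\min\langle\cdot,\Delta_i^u\rangle$ sum to an equality. So $F_i=\Delta_i^u$. The first assertion now follows from Theorem A.

For vertices, this condition is Hausen's admissibility. Let $\lambda_y$ be the normal cone of $\sum\Delta_i$ at the vertex $\sum F_i$. By Lemma 2 and (3.1), $\lambda_y$ is the orbit cone of $s(y)$.

Hausen's coherence condition asks that $\lambda_{y_1}=\lambda_{y_2}$ whenever $\lambda_{y_2}$ belongs to the normal quasifan at $y_1$ and $\vartheta_u(y_1)=\vartheta_u(y_2)$ for some $u\in\operatorname{relint}\lambda_{y_2}$. For such $u$, the collections $F$ and $\Delta^u$ agree on $I(y_2)$. So (5.2), applied to the pair $(Y,\Delta^u)$, gives $y_1\in B(y_2)$. By Lemma 6(2), $\rho(s(y_1))=\rho(s(y_2))$. Hence $\lambda_{y_1}=\lambda_{y_2}$. ∎

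## 6. Proof of Theorem B

**Step 1: the meaning of $\mathcal N(i,G)$.** Let $G=\Delta_{a,i}^u$. A general point $y\in D_i$ has $I(y)=\{0,i\}$. The polyhedron $G$ and its tail cone form a collection on $I(y)$, and so define an orbit over $y$. Let $x$ be a point in the image of this orbit under $\rho$.

By (5.2), $B_x$ is the fibre of $\vartheta_{a,u}$ through $y$. It meets $D_J$ if and only if $\vartheta_{a,u}(y)$ lies in the closed set $\vartheta_{a,u}(D_J\cap Y_a)$. Since $D_i$ is irreducible, for general $y\in D_i$ we obtain
$$\mathcal N(i,G)=\{J:B_x\cap D_J\ne\emptyset\}.\tag{6.1}$$
In particular, $\mathcal N(i,G)$ does not depend on $a$ and $u$.

**Step 2: the meaning of closedness.** Let $F=(F_i)_{i\in I}$ be any collection. Call an index set *bad* if $F$ is not compatible on it. Put
$$V_F=Y\setminus\bigcup_{J\text{ bad}}D_J=\{y\in Y:F\text{ is compatible on }I(y)\}.$$
This set is open and nonempty, and with the restriction of $F$ it forms an admissible pair. Let $V_F^\circ$ be as in Lemma 6. We claim that, for $i\in I$,
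$$D_i\cap V_F^\circ\neq\emptyset\iff\mathcal N(i,F_i)\text{ contains no bad set}.\tag{6.2}$$
If $\{0,i\}$ is bad, both sides are false. Otherwise a general $y\in D_i$ lies in $V_F$. By (6.1), the right side then says that $B(y)\subseteq V_F$ for general $y\in D_i$. As $V_F^\circ$ is open, this is equivalent to the left side.

Consequently, $F$ is closed if and only if $I(V_F^\circ)=I$.

**Step 3: the bijection.** For a closed collection $F$, put
$$U(F)=\rho\big(W(V_F^\circ,F)\big).$$
By Lemma 6(3) and Proposition 4, this is a good set with pair $(V_F^\circ,F)$. So it determines $F$. If $F$ is admissible, then $V_F^\circ=Y$, and we recover the set of Theorem A.

Let $U$ be any good set, with pair $(V,F)$. Then $V\subseteq V_F$, and Lemma 6(3) gives $V\subseteq V_F^\circ$. So $F$ is closed by Step 2, and $U$ is saturated in $U(F)$ by Proposition 4(3).

Let $F$ and $F'$ be closed. If $F'$ extends $F$, then $V_F\subseteq V_{F'}$, and Lemma 6(3) gives $V_F^\circ\subseteq V_{F'}^\circ$. By Proposition 4(3), it follows that $U(F)$ is saturated in $U(F')$ if and only if $F'$ extends $F$.

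Thus $F\mapsto U(F)$ is an order embedding into the good sets, ordered by saturated inclusion, and every good set lies below a member of its image. It therefore induces a bijection on maximal elements.

**Step 4: the count.** Let $F$ be a maximal closed collection with $F_0=\tau$. All $F_i$ have tail cone $\tau$, since $\{0,i\}\in\mathcal N(i,F_i)$. Extend $F$ to a collection $\widehat F$ by choosing a member of $S_i$ with tail cone $\tau$ for every remaining $i$ with $n_i(\tau)>0$. A union of closed subcollections of $\widehat F$ is closed. So $F$ is the largest closed subcollection of $\widehat F$, and $\widehat F$ determines $F$. This gives the bound.

Suppose that $Y$ is a curve. Let $\widehat F$ be any choice of $\tau\in S_0$ and of members with tail cone $\tau$ for all $i$ with $n_i(\tau)>0$. We show that $\widehat F$ is closed.

* If all $n_i(\tau)$ are positive, then $\widehat F$ is admissible, because $\mathcal N$ consists of the sets $\{0,i\}$.
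* Otherwise, $Y_a\neq Y$ whenever $\tau$ is a face of $\Delta_{a,0}$. The fibres of the relevant maps $\vartheta_{a,u}$ are complete and connected by (5.2), so they are points. Hence $\mathcal N(i,\widehat F_i)$ consists of subsets of $\{0,i\}$, and $\widehat F$ is compatible on these.

Each $\widehat F$ is therefore a maximal closed collection, and equality holds. ∎

## 7. Proof of Theorem C

For a point $p$ of a normal projective $T$-variety $X$, the *cell* of $p$ is the set of connected components of $X^T$ met by $\overline{Tp}$. A moment measure is a $\{0,1\}$-valued function $m$ on the cells satisfying an additivity condition. It defines the set
$$U_{(m)}=\{p: m(\operatorname{cell}(p'))=1\text{ for some }p'\in\overline{Tp}\};$$
see [HZ, §2]. We need only one consequence of this definition:

> An equivariant automorphism that fixes $X^T$ pointwise preserves the cell of every point, and hence preserves every set $U_{(m)}$.

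**The variety.** Choose distinct nonzero scalars $\alpha_0=1,\alpha_1,\dots,\alpha_n$. In $\mathbb P^{2n+3}$, with coordinates $b,c,x_0,\dots,x_n,y_0,\dots,y_n$, define $X_n$ by
$$b^2=\sum_{i=0}^nx_iy_i,\qquad c^2=\sum_{i=0}^n\alpha_ix_iy_i.$$
The $2n+2$ charts $x_i\neq0$ and $y_i\ne0$ cover $X_n$. Setting $x_i=1$ and eliminating $y_i$, or vice versa, identifies each chart with the quadric cone
$$\alpha_ib^2-c^2+\sum_{j\ne i}(\alpha_j-\alpha_i)x_jy_j=0$$
of rank $2n+2$ in $\mathbb A^{2n+2}$. So $X_n$ is a normal complete intersection, and hence is irreducible. Its singularities are $2n+2$ ordinary double points. For $n\geq2$ the charts are factorial, because a quadric cone of rank at least five is factorial [Ha, Exercise II.6.5].

**The action.** Let $T=\mathbb G_m^2$, and let $e_1,e_2$ be the standard basis of $M$. Write $\mathbf x=(x_1,\dots,x_n)$ and $\mathbf y=(y_1,\dots,y_n)$. Assign weights as follows.

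| coordinates | $x_0$ | $y_0$ | $\mathbf x$ | $\mathbf y$ | $b,c$ |
|---|---|---|---|---|---|
| weight | $e_1$ | $-e_1$ | $e_2$ | $-e_2$ | $0$ |

The line on which all $x_i$ and $y_i$ vanish misses $X_n$. So every fixed point of $X_n$ has $b=c=0$. The involution
$$\iota\colon c\mapsto-c$$
is therefore equivariant and fixes $X_n^T$ pointwise. It suffices to find a good set with complete geometric quotient that is not $\iota$-stable.

**The good set.** We choose opposite sides of a GIT wall over two disjoint parts of the strictly semistable locus. This is the mechanism behind the Grassmannian example of Białynicki-Birula and Święcicka discussed in [H, §4].

For $u\in M_{\mathbb Q}$, let $X_n^{ss}(u)$ be the set of points for which $u$ lies in the convex hull of the weights of the nonzero coordinates. This is a GIT semistable set, so it has a projective good quotient. Put
$$U_0=X_n^{ss}(\tfrac12e_1),\qquad U_\pm=X_n^{ss}(\tfrac12e_1\pm\tfrac14e_2).$$
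Inspecting the weights gives
$$U_0=\{x_0\ne0\}\cap\big(\{y_0\ne0\}\cup\{\mathbf x\ne0,\ \mathbf y\ne0\}\big),$$
$$U_+=U_0\setminus\{\mathbf x=0\},\qquad U_-=U_0\setminus\{\mathbf y=0\}.$$
Here $b$ and $c$ play no role: if one of them is nonzero, then some $x_iy_i\ne0$, so $0$ already lies in the convex hull.

Let $q_0\colon U_0\to Q_0$ and $U_\pm\to Q_\pm$ be the quotients. The vectors $\frac12e_1\pm\frac14e_2$ lie on no segment between two weights. So all orbits in $U_\pm$ are two-dimensional, and the quotients $Q_\pm$ are geometric. The inclusions $U_\pm\subseteq U_0$ induce proper morphisms $\varphi_\pm\colon Q_\pm\to Q_0$.

On the closed subset $Z=U_0\cap(\{\mathbf x=0\}\cup\{\mathbf y=0\})$ of $U_0$ we have
$$b^2=c^2=x_0y_0\neq0.$$
So $Z$ is the disjoint union of the closed invariant sets $Z_\pm=Z\cap\{c=\pm b\}$. Their images in $Q_0$ are closed and disjoint. Hence the open sets $O_\pm=Q_0\setminus q_0(Z_\mp)$ cover $Q_0$. Define the invariant open set
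$$U=U_0\setminus\big((Z_+\cap\{\mathbf x=0\})\cup(Z_-\cap\{\mathbf y=0\})\big).$$
Then
$$U\cap q_0^{-1}(O_\pm)=U_\pm\cap q_0^{-1}(O_\pm).$$
This set has the geometric quotient $\varphi_\pm^{-1}(O_\pm)$, which is proper over $O_\pm$. By uniqueness of quotients, the two pieces glue over $O_+\cap O_-$ to a geometric quotient $U\to Q$. Properness is local on the target, so $Q$ is proper over $Q_0$. Thus $Q$ is a complete variety.

Let $p$ be the point with $b=c=x_0=y_0=x_1=1$ and all other coordinates zero. Then $p\in U$, whereas $\iota(p)\in Z_-\cap\{\mathbf y=0\}$ is not in $U$. So $U$ is not $\iota$-stable, and it is not of the form $U_{(m)}$. ∎

**Example: all complete quotients of the threefold $X_1$.** The equations of $X_1$ can be written as
$$x_0y_0=L_1L_2,\qquad x_1y_1=L_3L_4,$$
with pairwise non-proportional linear forms $L_i$ in $b,c$. Take $Y=\mathbb P^1$, $D_i=\{L_i=0\}$, $\chi^{e_1}=x_0/L_1$ and $\chi^{e_2}=x_1/L_3$. Apply the construction of Lemma 1 to the four charts. The slice $S_i$ consists of the domains of linearity of
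$$\min(\delta_{i1}+v_1,\ \delta_{i2}-v_1,\ \delta_{i3}+v_2,\ \delta_{i4}-v_2)$$
and their faces.

The fan $S_0$ has eight nonzero cones. For $i\geq1$, each of them is the tail cone of exactly one member of $S_i$. The bounded members of $S_i$ are two vertices and one edge. By Theorem A, $X_1$ has exactly $3^4+8=89$ good sets with complete quotient, and $2^4=16$ of these quotients are geometric.

The involution $\iota$ exchanges $D_1$ with $D_2$ and $D_3$ with $D_4$. So only four of the sixteen sets are $\iota$-stable. The other twelve are not defined by moment measures.
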